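\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Pn}{\mathcal{P}^{(n,\gamma)}}
\newcommand{\un}{\underline}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{Euler approximation of stationary solutions to fractional SDEs with multiplicative noise: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
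\maketitle

\begin{abstract}
Cohen, Panloup and Tindel proved that the occupation measures of an Euler scheme approximate, in a H\"older topology, the stationary solution of a mean-reverting equation with multiplicative fractional noise of Hurst parameter $H>1/2$. We give a short, self-contained proof of their theorem in its full generality. The stability of the scheme comes from one differential inequality and one absorption argument, with no noise-dependent subdivision of time. The adaptedness of the limits is obtained without any information on the conditional law of the noise given its past.
\end{abstract}

\noindent\textit{AMS classification (2020)}: 60G10, 60G22, 60H35.

\section{Introduction}

The solution of a stochastic differential equation (SDE) driven by a fractional Brownian motion (fBm) is in general not a Markov process, and its long-time behavior calls for a theory of its own. Such a theory was built by Hairer \cite{H} for additive noise and by Hairer and Ohashi \cite{HO} for equations
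\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB^H_t,\qquad H\in(1/2,1).
\end{equation}
Its steady states are the stationary solutions that are \emph{adapted}, meaning that they do not anticipate the noise. Their laws are rarely explicit, so one would like to read them off a single simulated trajectory. Cohen and Panloup \cite{CP} showed how to do this when $\sigma$ is constant, and Cohen, Panloup and Tindel \cite{CPT} treated a bounded Lipschitz $\sigma$. Their theorem says that, under Lyapunov and uniqueness assumptions, the occupation measures of the Euler scheme with step $\gamma$ converge almost surely to a law $\nu^\gamma$, which tends to the stationary solution of \eqref{sde} as $\gamma\to0$.

The purpose of this note is to prove that theorem more simply. We keep the plan of \cite{CP,CPT}, namely stability, tightness and identification of limits, and we replace its two difficult parts.

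The first is a Lyapunov inequality uniform in $\gamma$. In \cite{CPT} it takes three lemmas and six further steps, in which estimates are proved on two random time scales and then patched together. Short intervals are needed there because the bound on the noise integral is linear in the H\"older norm of the solution, with a large random coefficient. But a bounded Lipschitz function is H\"older continuous of every order less than one. The bound can therefore be made \emph{sublinear}, and a sublinear term can be absorbed on the whole interval at once, however large the noise is.

The closest use of this remark that we know is by Duc and Hong \cite[Section 2.1]{DH}, who follow \cite[Proposition 4.6]{HO}. They work in continuous time and split the solution into the noiseless flow and a remainder. They use the H\"older bound for the flow and the Lipschitz bound for the remainder, which still requires a noise-dependent partition. We use the H\"older bound for the entire path, as in existence proofs for Young equations with H\"older coefficients (see \cite{Ly}). We combine it with the subtraction of the noise term, a familiar device in the additive case. Stability estimates for discrete schemes have since been obtained for rough noise and smoother $\sigma$ \cite{DPT,DJ,Duc}; the most recent one, in \cite{Duc}, uses stopping times and a discrete Doss--Sussmann transformation. Those papers concern convergence to equilibrium or attractors, and we are not aware of a second proof of the theorem of \cite{CPT}.

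The second difficult part is the adaptedness of the limits. In \cite{CPT} it relies on the Feller property, in weighted H\"older spaces, of the law of the fBm given its past, which is taken from \cite{HO}. We instead record countably many conditional expectations as extra coordinates of the noise, so that their continuity is not needed. The idea comes from causal transport, where adaptedness is tested against conditionally centered functions \cite{BBLZ} and is known to pass to weak limits when the noise marginal is fixed \cite{La,BL}. Adding coordinates is an elementary form of the change of topology of \cite[Theorem 13.11]{Ke}, which appears in that context in \cite{JL}. The noise marginal of an occupation measure is not fixed, but the ergodic theorem makes up for this.

\section{Setting and main results}\label{sec:setting}

\subsection{Path spaces and noise}\label{ss:spaces}

Fix $1/2<\theta<H<1$ and an auxiliary exponent $\lambda\in(\theta,H)$. For a path $x$ we write
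\[
\|x\|_{\eta,T}=\sup_{0\le s<t\le T}\frac{|x_t-x_s|}{(t-s)^\eta}.
\]
Let $\cX=\bar{\mathcal C}^\theta(\R_+,\R^d)$ be the space of paths such that $|x_t-x_s|=o(|t-s|^\theta)$ as $|t-s|\to0$, uniformly on compact intervals. Its topology is given by $|x_0|$ and the seminorms $\|x\|_{\theta,T}$. Let $\Omega$ be the analogous space of paths $w:\R\to\R^q$ with $w_0=0$. Both spaces are Polish, and their Borel $\sigma$-fields are generated by the coordinates. The functions
\[
N_T(x)=|x_0|+\|x\|_{\lambda,T}\in[0,\infty],\qquad T=1,2,\dots,
\]
are lower semicontinuous on $\cX$. For finite constants $a_T$, the set $\{N_T\le a_T\text{ for all }T\}$ is compact, by Ascoli's theorem and the inequality $\|x\|_{\theta,T}\le\|x\|_{\lambda,T}^{\theta/\lambda}(2\sup_{[0,T]}|x|)^{1-\theta/\lambda}$. By Markov's inequality,
\begin{equation}\label{crit}
\text{a family of laws $\mu$ on $\cX$ is tight as soon as $\sup_\mu\mu(N_T)<\infty$ for each $T$.}
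\end{equation}

A \emph{character} is a function of a path of the form $x\mapsto\exp(i\sum_{j=1}^m\langle\xi_j,x_{t_j}\rangle)$, with rational times $t_j$ and rational vectors $\xi_j$. Let $\cG$ be the set of characters on $\Omega$, and $\cA_t$ the set of characters on $\cX$ whose times lie in $[0,t]$. These sets are countable and stable under products and conjugation. By the monotone class theorem, under any probability measure, each of them spans a dense subspace of the $L^2$ space of the $\sigma$-field it generates. We say that they are \emph{total}.

Let $\PP$ be the law on $\Omega$ of the two-sided $q$-dimensional fBm. Thus the coordinates of the canonical process $B^H$ are independent centered Gaussian processes whose increments have variance $|t-s|^{2H}$. Put $\cF_t=\sigma(B^H_u,\,-\infty<u\le t)$ and $\tau_sw=w_{s+\cdot}-w_s$, and note that $\tau_s^{-1}\cF_t=\cF_{s+t}$ for $s,t\ge0$. We use two properties of the fBm.
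\begin{itemize}
\item The variables $\|B^H\|_{\lambda,T}$ have finite moments of all orders, by Kolmogorov's criterion.
\item For $\gamma>0$, the map $\tau_\gamma$ preserves $\PP$ and is ergodic. Indeed, two increments of fixed lengths at distance $s$ have covariance $O(s^{2H-2})$. Hence $\E[g\,(g'\circ\tau_s)]\to\E[g]\,\E[g']$ for $g,g'\in\cG$, and $\tau_\gamma$ is mixing because $\cG$ is total.
\end{itemize}

\subsection{The equation and its Euler scheme}

The coefficients $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times q}$ are continuous and satisfy the hypothesis of \cite{CPT}:

\medskip
\noindent$\mathbf{(C)}$ The function $\sigma$ is bounded and Lipschitz. There are $\alpha>0$, $\beta\in\R$ and a $\mathcal C^2$ function $V:\R^d\to(0,\infty)$ with bounded Hessian such that
\[
\liminf_{|a|\to\infty}\frac{V(a)}{|a|^2}>0,\qquad|\nabla V|\le C\sqrt V,\qquad|b|^2\le V,\qquad\langle\nabla V,b\rangle\le\beta-\alpha V.
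\]

\noindent We set $U=\sqrt V$. Then $|b|\le U$ and $1+|a|\le CU(a)$, and the functions $U$ and $\nabla V$ have a common Lipschitz constant $L\ge1$. Throughout the paper,
\[
\gamma_0=\frac1L\min\Big(1,\frac\alpha4\Big).
\]

For $\gamma>0$ let $\un u=\gamma\lfloor u/\gamma\rfloor$, and for $\gamma=0$ let $\un u=u$. We consider, for $(x,w)\in\cX\times\Omega$, the equation
\begin{equation}\tag{$E_\gamma$}
x_t=x_0+\int_0^tb(x_{\un u})\,du+\int_0^t\sigma(x_{\un u})\,dw_u,\qquad t\ge0.
\end{equation}
For $\gamma>0$ the integrals are finite sums, and $(E_\gamma)$ defines the continuous-time Euler scheme. Equation $(E_0)$ is \eqref{sde}. Its last integral is the limit of the left-point Riemann sums, which exists because $\sigma(x)$ and $w$ are locally $\theta$-H\"older with $2\theta>1$ \cite{Y}.

\subsection{Stationary solutions and their approximation}

\begin{definition}\label{def}
A random element $(X,B)$ of $\cX\times\Omega$ is an \emph{adapted pair} if $B$ has law $\PP$ and, for each $t\ge0$, $(X_s)_{0\le s\le t}$ is conditionally independent of $(B_s)_{s\ge t}$ given $(B_s)_{s\le t}$.

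A law $\nu$ on $\cX$ is an \emph{adapted stationary solution} of $(E_\gamma)$ if it is the law of $X$ for some adapted pair $(X,B)$ solving $(E_\gamma)$ almost surely, and if it is invariant under $x\mapsto x_{t+\cdot}$ for all $t\in\gamma\N$ (for all $t\ge0$ when $\gamma=0$).
\end{definition}

For $\gamma\ge0$, the uniqueness hypothesis reads:

\medskip
\noindent$\mathbf{(S^\gamma)}$ Equation $(E_\gamma)$ has no more than one adapted stationary solution.

\medskip
Given $\gamma>0$, let $\bar X^\gamma$ be the solution of $(E_\gamma)$ driven by $B^H$ and started from an arbitrary deterministic point. Its occupation measures are the random laws on $\cX$
\[
\Pn=\frac1n\sum_{k=0}^{n-1}\delta_{\bar X^\gamma_{k\gamma+\cdot}},\qquad n\ge1.
\]
The following statement contains \cite[Theorem 1]{CPT}.

\begin{theorem}\label{main}
Let $1/2<\theta<H<1$ and assume $\mathbf{(C)}$.

\noindent(i) If $\gamma\in(0,\gamma_0]$ and $\mathbf{(S^\gamma)}$ holds, then $(E_\gamma)$ has an adapted stationary solution $\nu^\gamma$. Almost surely, $\Pn\to\nu^\gamma$ weakly on $\bar{\mathcal C}^\theta(\R_+,\R^d)$ as $n\to\infty$.

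\noindent(ii) If $\mathbf{(S^\gamma)}$ holds for all $\gamma\in[0,\gamma_0]$, then \eqref{sde} has an adapted stationary solution $\nu$, and $\nu^\gamma\to\nu$ weakly on $\bar{\mathcal C}^\theta(\R_+,\R^d)$ as $\gamma\to0$.
\end{theorem}

\begin{remark}
For (ii), it is also assumed in \cite{CPT} that $b$ is Lipschitz and that $D\sigma$ is H\"older of order greater than $1/H-1$. Solutions are written there as $X=\Phi(X_0,B)$, where $\Phi(a,w)$ is the unique solution of $(E_0)$ starting from $a$. Under those assumptions this is the notion of Definition \ref{def}; in particular, a Young solution inherits from the noise every H\"older exponent below $H$. Our proof uses neither $\Phi$ nor the extra regularity. Sufficient conditions for $\mathbf{(S^\gamma)}$ are given in \cite[Theorem 1.1]{HO} for $\gamma=0$ and in \cite[Proposition 2]{CPT} for $\gamma>0$.
\end{remark}

As in \cite{CPT}, the argument also describes what happens without uniqueness.

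\begin{theorem}\label{general}
Assume $\mathbf{(C)}$. There is a deterministic weakly compact set $\cK$ of laws on $\cX$ with the following properties.

\noindent1. For each $\gamma\in(0,\gamma_0]$, almost surely, the sequence $(\Pn)_{n\ge1}$ is tight, and all its limit points belong to $\cK$ and are adapted stationary solutions of $(E_\gamma)$.

\noindent2. If $0<\gamma_k\to0$ and $\nu_k\in\cK$ is an adapted stationary solution of $(E_{\gamma_k})$, then all limit points of $(\nu_k)$ are adapted stationary solutions of \eqref{sde}.
\end{theorem}

Theorem \ref{main} follows at once. Under $\mathbf{(S^\gamma)}$, part 1 shows that $\nu^\gamma$ exists, lies in $\cK$, and is almost surely the only limit point of the relatively compact sequence $(\Pn)_n$. Under $\mathbf{(S^0)}$, part 2 and the compactness of $\cK$ show in the same way that $\nu$ exists and is the limit of $\nu^\gamma$.

\medskip
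The rest of the paper proves Theorem \ref{general}. Section \ref{sec:control} contains the pathwise estimate, Section \ref{sec:tight} deduces tightness, and Section \ref{sec:limits} identifies the limits. Besides the facts recalled above, we use Birkhoff's ergodic theorem and three textbook results on a Polish space \cite{Ka,Pa}:
\begin{itemize}
\item tightness is equivalent to weak relative compactness (Prokhorov);
\item a weakly convergent sequence of laws can be realized by almost surely convergent random variables (Skorokhod);
\item weak convergence can be tested on a fixed countable family of bounded continuous functions.
\end{itemize}
Constants $C$, $C_T$, $C_{T,\varepsilon}$ may vary between occurrences. They never depend on $\gamma$, on the noise path or on the initial condition.

\section{Pathwise control of the scheme in a finite horizon}\label{sec:control}

This section is deterministic. Set $r=2\lambda/(2\lambda-1)$.

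\begin{prop}\label{control}
Assume $\mathbf{(C)}$ and let $T\ge1$ be an integer. There are $\rho\in(0,1)$ and $C_T<\infty$ such that, whenever $\gamma\in(0,\gamma_0]$, $(x,w)$ solves $(E_\gamma)$ and $\|w\|_{\lambda,T}<\infty$,
\begin{align}
U(x_t)&\le\rho\,U(x_0)+C_T\big(1+\|w\|_{\lambda,T}^r\big)\qquad\text{for }1\le t\le T,\label{lyap}\\
N_T(x)&\le C_T\big(U(x_0)+\|w\|_{\lambda,T}^r\big).\label{hold}
\end{align}
\end{prop}

\subsection{A technical lemma}

The next lemma is Young's inequality for Riemann sums, with Young's proof \cite{Y}. Its useful feature is that the power of $\|x\|_{\eta,T}$ is less than one.

\begin{lemma}\label{young}
Let $\sigma$ be bounded and Lipschitz, let $\eta\in(1/2,1)$, and let $x$ and $w$ be $\eta$-H\"older on $[0,T]$. For $\gamma>0$ and $0\le s<t\le T$,
\[
\Big|\int_s^t\big(\sigma(x_{\un u})-\sigma(x_s)\big)\,dw_u\Big|\le C\,\|x\|_{\eta,T}^{1/(2\eta)}\,\|w\|_{\eta,T}\,(t-s+\gamma)^{1/2}(t-s)^\eta,
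\]
where $C$ depends only on $\sigma$ and $\eta$.
\end{lemma}

\begin{proof}
Since $|\sigma(a)-\sigma(a')|\le C\min(1,|a-a'|)\le C|a-a'|^{1/(2\eta)}$, the path $\varphi=\sigma(x)$ satisfies $\|\varphi\|_{1/2,T}\le C\|x\|_{\eta,T}^{1/(2\eta)}$. Put $K=\|\varphi\|_{1/2,T}\|w\|_{\eta,T}$. Let $s=t_0<\dots<t_n=t$ consist of $s$, $t$ and the multiples of $\gamma$ between them. The integral equals
\[
(\varphi_{\un s}-\varphi_s)(w_{t_1}-w_s)+\sum_{i=0}^{n-1}(\varphi_{t_i}-\varphi_s)(w_{t_{i+1}}-w_{t_i}).
\]
The first term has norm at most $K\gamma^{1/2}(t-s)^\eta$. If $n\ge2$, some interior point $t_i$ satisfies $t_{i+1}-t_{i-1}\le2(t-s)/(n-1)$. Deleting it from the partition changes the sum by $(\varphi_{t_i}-\varphi_{t_{i-1}})(w_{t_{i+1}}-w_{t_i})$, whose norm is at most $K(2(t-s)/(n-1))^{\eta+1/2}$. We repeat this until no interior point is left, at which stage the sum is zero. The original sum thus has norm at most $K(t-s)^{\eta+1/2}\sum_{j\ge1}(2/j)^{\eta+1/2}$, and the series converges.
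\end{proof}

\subsection{Proof of Proposition \ref{control}}

Write $x=y+z$ with $z_t=\int_0^t\sigma(x_{\un u})\,dw_u$, and put $Z=\sup_{[0,T]}|z|$. The path $y$ is continuous and piecewise affine, with $y_0=x_0$ and $\dot y_t=b(x_{\un t})$ off the grid. The seminorm $\|z\|_{\lambda,T}$ is finite, because $[0,T]$ contains finitely many steps, and $Z\le T^\lambda\|z\|_{\lambda,T}$.

\medskip
\noindent\textit{Step 1: The noise integral as an additive perturbation.} Let $t\le T$ and $v=U(x_{\un t})$. From $y_t-x_{\un t}=(t-\un t)\,b(x_{\un t})-z_{\un t}$ we get $|y_t-x_{\un t}|\le\gamma v+Z$. As $L\gamma\le\alpha/4$, we have off the grid
\[
\frac d{dt}V(y_t)=\langle\nabla V(y_t),b(x_{\un t})\rangle\le\beta-\alpha v^2+L(\gamma v+Z)v\le-\frac\alpha2v^2+C(1+Z^2).
\]
As $L\gamma\le1$, we also have $U(y_t)\le2v+LZ$, so that $V(y_t)\le8v^2+2L^2Z^2$. With $c=\alpha/32$, it follows that
\[
\frac d{dt}V(y_t)\le-2c\,V(y_t)+C(1+Z^2).
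\]
We integrate, take square roots, and use $U(x_t)\le U(y_t)+LZ$ to obtain
\begin{equation}\label{additive}
U(x_t)\le e^{-ct}\,U(x_0)+C_T\big(1+\|z\|_{\lambda,T}\big),\qquad0\le t\le T.
\end{equation}

\medskip
\noindent\textit{Step 2: Absorption.} Let $A=U(x_0)+\|z\|_{\lambda,T}$, and note that $A\ge\inf U>0$. By \eqref{additive}, $|\dot y_t|\le U(x_{\un t})\le C_TA$. Hence
\begin{equation}\label{xA}
N_T(x)\le|x_0|+\|y\|_{\lambda,T}+\|z\|_{\lambda,T}\le C_TA.
\end{equation}
Now apply Lemma \ref{young} with $\eta=\lambda$. Since $\sigma$ is bounded, $\gamma\le1$ and $\frac1{2\lambda}+\frac1r=1$, we find for every $\varepsilon\in(0,1/2]$
\[
\|z\|_{\lambda,T}\le C_T\|w\|_{\lambda,T}\big(1+\|x\|_{\lambda,T}^{1/(2\lambda)}\big)\le C_T\|w\|_{\lambda,T}\,A^{1/(2\lambda)}\le\varepsilon A+C_{T,\varepsilon}\|w\|_{\lambda,T}^r.
\]
Moving $\varepsilon\|z\|_{\lambda,T}$ to the left gives
\[
\|z\|_{\lambda,T}\le2\varepsilon\,U(x_0)+C_{T,\varepsilon}\|w\|_{\lambda,T}^r.
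\]
Choose $\varepsilon$ so small that $\rho:=e^{-c}+2\varepsilon C_T<1$, where $C_T$ is the constant in \eqref{additive}. Inserting the last bound into \eqref{additive} and \eqref{xA} proves \eqref{lyap} and \eqref{hold}.\qed

\section{Tightness of the occupation measures}\label{sec:tight}

\begin{prop}\label{tight}
Assume $\mathbf{(C)}$. There are finite constants $M_1,M_2,\dots$ such that, for each $\gamma\in(0,\gamma_0]$, almost surely, $(\Pn)_{n\ge1}$ is tight and its limit points belong to the weakly compact set
\[
\cK=\{\mu:\ \mu(N_T)\le M_T\text{ for all }T\}.
\]
\end{prop}

\begin{proof}
Let $U_k=U(\bar X^\gamma_{k\gamma})$ and $m=\lceil1/\gamma\rceil$, so that $m\gamma\in[1,2]$. Each shifted pair $(\bar X^\gamma_{k\gamma+\cdot},\tau_{k\gamma}B^H)$ solves $(E_\gamma)$. Hence \eqref{lyap} with $T=2$ gives
\begin{equation}\label{rec}
U_{k+m}\le\rho\,U_k+R\circ\tau_{k\gamma},\qquad R=C_2\big(1+\|B^H\|_{\lambda,2}^r\big).
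\end{equation}
Since $\sum_{k<n}U_k\le\sum_{k<m}U_k+\sum_{k<n}U_{k+m}$, summation yields
\[
(1-\rho)\sum_{k<n}U_k\le\sum_{k<m}U_k+\sum_{k<n}R\circ\tau_{k\gamma}.
\]
Divide by $n$, apply \eqref{hold} to the shifted pairs, and use Birkhoff's theorem. Almost surely, for all $T$,
\[
\limsup_{n\to\infty}\Pn(N_T)\le M_T:=C_T\Big(\frac{\E[R]}{1-\rho}+\E\big[\|B^H\|_{\lambda,T}^r\big]\Big).
\]
Each $\Pn(N_T)$ is almost surely finite, so \eqref{crit} gives tightness. The maps $\mu\mapsto\mu(N_T)$ are weakly lower semicontinuous. Therefore the limit points belong to $\cK$, and $\cK$ is closed. It is compact by \eqref{crit}.
\end{proof}

\begin{remark}
By convexity, \eqref{rec} implies $U_{k+m}^p\le\rho\,U_k^p+(1-\rho)^{1-p}R^p\circ\tau_{k\gamma}$ for all $p\ge1$. The same proof then bounds $\limsup_n\Pn(N_T^p)$, and hence $\nu^\gamma(N_T^p)$, uniformly in $\gamma$. By uniform integrability, both limits in Theorem \ref{main} extend to continuous functionals dominated by a power of $1+N_T$. This recovers \cite[Proposition 3]{CPT}.
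\end{remark}

\section{Identification of the limits}\label{sec:limits}

We first express adaptedness by means of bounded continuous functions. Let $I=\Q_+\times\cG$, where $0\in\Q_+$. For $(t,g)\in I$, fix an $\cF_t$-measurable version of $\E[g\,|\,\cF_t]$ of modulus at most one, and set
\[
h_{t,g}=g-\E[g\,|\,\cF_t].
\]
Then $h=(h_{t,g})_{(t,g)\in I}$ is a Borel map from $\Omega$ to the compact metrizable space $D=\{\zeta\in\mathbb C:|\zeta|\le2\}^I$. Let $\hat\PP$ be the law of $(B^H,h(B^H))$ on $\Omega\times D$. Let $\cM$ be the set of laws of the random elements $(X,B,Y)$ of $\cX\times\Omega\times D$ such that
\begin{equation}\label{M}
(B,Y)\text{ has law }\hat\PP\qquad\text{and}\qquad\E[f(X)\,Y_{t,g}]=0\quad\text{for all }(t,g)\in I,\ f\in\cA_t.
\end{equation}

\begin{lemma}\label{adapted}
The set $\cM$ is weakly closed. It consists exactly of the laws of the triples $(X,B,h(B))$ for which $(X,B)$ is an adapted pair.
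\end{lemma}

\begin{proof}
Both conditions in \eqref{M} pass to weak limits, since $(x,w,y)\mapsto f(x)\,y_{t,g}$ is bounded and continuous. The first condition says that $B$ has law $\PP$ and that $Y=h(B)$ almost surely. Assume this, and write $\cF^B_t=\sigma(B_s,\,s\le t)$. Then
\[
\E[f(X)\,Y_{t,g}]=\E\Big[\big(\E[f(X)\,|\,B]-\E[f(X)\,|\,\cF^B_t]\big)\,g(B)\Big].
\]
As $\cG$ is total, the second condition says that $\E[f(X)\,|\,B]$ has an $\cF^B_t$-measurable version for all $t\in\Q_+$ and $f\in\cA_t$. This extends to all real $t\ge0$, because each $f\in\cA_t$ lies in $\cA_s$ for some rational $s\le t$. As $\cA_t$ is total, it extends further to all bounded measurable functions of $(X_s)_{s\le t}$. In this last form it is the conditional independence of Definition \ref{def}.
\end{proof}

\subsection{Limits as $n\to\infty$}

\begin{prop}\label{limn}
Assume $\mathbf{(C)}$ and let $\gamma\in(0,\gamma_0]$. Almost surely, every limit point of $(\Pn)_{n\ge1}$ is an adapted stationary solution of $(E_\gamma)$.
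\end{prop}

\begin{proof}
Consider the random laws on $\cX\times\Omega\times D$
\[
\mathcal Q^n=\frac1n\sum_{k=0}^{n-1}\delta_{\left(\bar X^\gamma_{k\gamma+\cdot},\ \tau_{k\gamma}B^H,\ h(\tau_{k\gamma}B^H)\right)}.
\]
We check that they satisfy \eqref{M} asymptotically. Apply Birkhoff's theorem to $F(B^H,h(B^H))$, with $F$ in a countable family that determines weak convergence on $\Omega\times D$. This shows that, almost surely,
\begin{equation}\label{marg}
\text{the marginal of $\mathcal Q^n$ on $\Omega\times D$ converges weakly to $\hat\PP$.}
\end{equation}

Next, fix $(t,g)\in I$ and $f\in\cA_t$, and choose $u\ge t$ such that $g$ is $\cF_u$-measurable. Put
\[
\xi_k=f(\bar X^\gamma_{k\gamma+\cdot})\,h_{t,g}(\tau_{k\gamma}B^H),\qquad S_n=\sum_{k<n}\xi_k.
\]
The first factor of $\xi_k$ is $\cF_{k\gamma+t}$-measurable. The second is $\cF_{k\gamma+u}$-measurable and has conditional mean zero given $\cF_{k\gamma+t}=\tau_{k\gamma}^{-1}\cF_t$. Hence $\xi_k$ and $\xi_l$ are orthogonal in $L^2$ when $|k-l|\gamma>u$. Since $|\xi_k|\le2$, we get $\E|S_n|^2=O(n)$. We conclude as in Rajchman's strong law: $\sum_j\E|S_{j^2}/j^2|^2$ is finite, and $|S_n-S_{j^2}|\le4j$ for $j^2\le n<(j+1)^2$. Thus, almost surely,
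\begin{equation}\label{lln}
\int f(x)\,y_{t,g}\ \mathcal Q^n(dx,dw,dy)=\frac{S_n}n\longrightarrow0.
\end{equation}

Now fix an outcome for which $(\Pn)_n$ is tight, \eqref{marg} holds, and \eqref{lln} holds for the countably many choices of $(t,g,f)$. Let $\nu$ be a limit point of $(\Pn)_n$. The sequence $(\mathcal Q^n)$ is tight, because its marginals on $\cX$ and on $\Omega\times D$ are. So it has a limit point whose first marginal is $\nu$, say the law of $(X,B,Y)$. By \eqref{marg} and \eqref{lln} this law is in $\cM$, and $(X,B)$ is an adapted pair by Lemma \ref{adapted}.

For each $t$, both sides of $(E_\gamma)$ are continuous functions of finitely many coordinates of $(x,w)$. The solutions of $(E_\gamma)$ therefore form a closed set. This set carries every $\mathcal Q^n$, so $(X,B)$ solves $(E_\gamma)$ almost surely. Finally, the shift $x\mapsto x_{\gamma+\cdot}$ is continuous on $\cX$, and composing a bounded function $F$ with it changes $\Pn(F)$ by at most $2\sup|F|/n$. Hence $\nu$ is invariant under this shift.
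\end{proof}

\subsection{Limits as $\gamma\to0$}

\begin{prop}\label{limgamma}
Assume $\mathbf{(C)}$. Let $0<\gamma_k\to0$, and let $\nu_k$ be an adapted stationary solution of $(E_{\gamma_k})$. If $\nu_k\to\nu$ weakly on $\cX$, then $\nu$ is an adapted stationary solution of \eqref{sde}.
\end{prop}

\begin{proof}
Let $(X^k,B^k)$ be an adapted pair associated with $\nu_k$. The laws of $(X^k,B^k,h(B^k))$ belong to $\cM$, and they are tight because their marginals are $\nu_k$ and $\hat\PP$. After extracting a subsequence and applying Skorokhod's theorem, we may assume that these triples converge almost surely to some $(X,B,Y)$. Then $X$ has law $\nu$, and $(X,B)$ is an adapted pair by Lemma \ref{adapted}.

For $0\le s<t\le T$, and with $\un u$ taken relative to $\gamma_k$, equation $(E_{\gamma_k})$ gives
\[
X^k_t-X^k_s-\int_s^tb(X^k_{\un u})\,du-\sigma(X^k_s)(B^k_t-B^k_s)=\int_s^t\big(\sigma(X^k_{\un u})-\sigma(X^k_s)\big)\,dB^k_u.
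\]
Bound the right-hand side by Lemma \ref{young} with $\eta=\theta$, and let $k\to\infty$. The paths converge in $\theta$-H\"older norm on $[0,T]$ and the coefficients are continuous. So, almost surely, for all such $s,t,T$,
\[
\Big|X_t-X_s-\int_s^tb(X_u)\,du-\sigma(X_s)(B_t-B_s)\Big|\le C\,\|X\|_{\theta,T}^{1/(2\theta)}\,\|B\|_{\theta,T}\,(t-s)^{\theta+1/2}.
\]
This is the local form of the equation used by Davie \cite{Da}. We sum it over a partition of $[0,t]$ and let the mesh tend to zero. Since $\theta+1/2>1$, the total error vanishes, and $(X,B)$ solves $(E_0)$.

Lastly, fix $t\ge0$ and put $t_k=\gamma_k\lfloor t/\gamma_k\rfloor$. The processes $X^k_{t_k+\cdot}$ and $X^k$ have the same law, and almost surely they converge locally uniformly to $X_{t+\cdot}$ and $X$. These two limits thus have the same finite-dimensional distributions, and $\nu$ is stationary.
\end{proof}

Propositions \ref{tight} and \ref{limn} give part 1 of Theorem \ref{general}, and Proposition \ref{limgamma} gives part 2. This completes the proof of Theorems \ref{main} and \ref{general}.

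\begin{remark}
The Gaussian structure served only to check the two properties listed in Section \ref{ss:spaces}. Both theorems therefore hold for any law $\PP$ on $\Omega$ under which every $\tau_\gamma$, $\gamma>0$, is measure preserving and ergodic, provided that $\int\|w\|_{\lambda,T}^{2\lambda/(2\lambda-1)}\,\PP(dw)<\infty$ for some $\lambda\in(\theta,1)$ and all $T$.
\end{remark}

\end{document}
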